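\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

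\begin{document}

\title{Spectral asymmetry in the presence of a boundary:\\
curl and a formula for its eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the eta invariant of $\curl=*\dr$ on an arbitrary compact oriented
Riemannian 3-manifold with boundary, in particular on every smooth bounded
domain in $\R^3$, for fields tangent to the boundary. No product structure is
assumed. The invariant is conformal, and its first variation is expressed through
the Cotton tensor, the geometry of the boundary and the Bergman projective
connection. Integration gives a closed formula, exact in $\R$, which extends that
of Atiyah, Patodi and Singer. For a body bounded by a surface of genus zero, the
answer is a multiple of the volume enclosed by the spinor of a conformal
parametrisation. It is nonzero for some strictly convex bodies.

\medskip
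\noindent{\bf 2020 MSC classes:} primary 58J28; secondary 30F40, 35P20, 35Q61,
53C18, 58J32.
\end{abstract}

\tableofcontents

\section{Main results}\label{s:main}

Let $(M,g)$ be a compact oriented Riemannian 3-manifold with smooth boundary
$\Sigma$, and let $\curl:=*\dr$ act on real 1-forms. Given a self-adjoint
realisation with eigenvalues $\lambda_j$, the imbalance between its positive and
negative spectra is measured by the value at $s=0$ of the continuation of
\begin{equation}\label{eta}
\eta(s):=\sum_{\lambda_j\ne0}\operatorname{sgn}(\lambda_j)\,|\lambda_j|^{-s},
\qquad \Re s>3 .
\end{equation}
For a closed manifold $X$ this number was found by Atiyah, Patodi and Singer
\cite[Theorem~4.14]{APS}. If $Y$ is a compact oriented Riemannian 4-manifold with
boundary $X$ and a product collar, and $p_1$ is its Pontryagin form, then
\begin{equation}\label{aps}
\eta(X)=\frac13\int_Yp_1-\sign Y .
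\end{equation}
Capoferri and Vassiliev \cite{CV,CV2} recovered $\eta(X)$ from the difference
$\curl\Delta^{-1/2}$ of the spectral projections of curl; see also \cite{BCV}.
They work on closed manifolds, and stress that a boundary changes the problem:
the Maxwell operator of a cavity does not reduce to curl, and its spectrum is
symmetric.

Curl does have natural self-adjoint realisations on a manifold with boundary
\cite{YG,HKT,GK}. Their eigenfields are the linear force-free fields of plasma
physics, and they govern helicity \cite{CDG}. The purpose of this paper is to find
the counterpart of \eqref{aps} for these operators.

Eta invariants with boundary have mostly been studied for metrics which are a
product near $\Sigma$. For spectral boundary conditions one then has the
variation formula of Dai and Freed \cite{DF}, the formula of Lesch and
Wojciechowski \cite{LW} for a change of Lagrangian, and gluing laws
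\cite{Bunke,BL,KL}. Closest to our setting is the work of Huang and Lee \cite{HL}.
They impose on the odd signature operator a boundary condition of the kind used
here and, for product metrics, compare its eta invariant with the spectral one.
Without a product structure, the trace expansions of Grubb \cite{Grubb99} give a
meromorphic continuation, but do not evaluate it. A Euclidean domain never has a
product collar. It does not acquire one after a conformal change either, unless it
is bounded by round spheres.

\medskip

We now set up the problem. Let $\iota:\Sigma\to M$ be the inclusion and $\nu$ the
outward unit normal. Boundaries are oriented with the outward normal first. Near
$\Sigma$ we write $g=\dr r^2+h_r$, $r\le0$, and we put
$h:=h_0$ and $\II:=\frac12\partial_rh_r|_{r=0}$. Green's formula reads
\begin{equation}\label{green}
\langle\curl u,v\rangle-\langle u,\curl v\rangle=\int_\Sigma u\wedge v .
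\end{equation}
Let $L\subset H^1(\Sigma;\R)$ be Lagrangian for the form on the right, and let
$\cL$ be the space of closed square integrable 1-forms on $\Sigma$ with class in
$L$. Sobolev spaces are denoted by $W^s$. The orthogonal complement $\cJ$ of
$\dr W^1$ in $L^2$ consists of the divergence-free fields tangent to $\Sigma$.

\begin{definition}
Put $\cV_L:=\{u\in W^1:\ u(\nu)=0,\ \iota^*u\in\cL\}$. The operator $\curl_L$ is
the realisation of $*\dr$ in $\cJ$ with domain $\cV_L\cap\cJ$.
\end{definition}

The image $L_M$ of $H^1(M;\R)$ is Lagrangian and gives the zero-flux problem of
\cite{YG}. If $M\subset\R^3$ and $N$ is the closure of its complement in
$\mathbb S^3$, then $L=L_N$ gives the inverse of the modified Biot--Savart operator
of \cite{CDG}.

Three geometric objects enter the answer. The first is the Cotton tensor
$C_{ij}:=E_i{}^{kl}\nabla_kP_{lj}$, where $E$ is the volume tensor and
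$P:=\Ric-\frac14\operatorname{Sc}g$. It is symmetric, trace-free and
divergence-free. The second is the 2-form
\[
a\wedge b:=h^{ij}a_{ik}b_{jl}\,\dr x^k\wedge\dr x^l
\]
built from symmetric 2-tensors $a,b$ on $\Sigma$. It is antisymmetric in $a,b$
and depends only on their trace-free parts. The third is nonlocal.

\begin{definition}\label{d:beta}
Write $h=e^{2\varphi}|\dr z|^2$ in a holomorphic coordinate. Let
$B_L(z,w)\,\dr z\,\dr w$ be the symmetric bidifferential on $\Sigma\times\Sigma$
which is holomorphic off the diagonal, has its class in each variable in
$L\otimes\C$, and satisfies
\[
B_L(z,w)=(z-w)^{-2}+\tfrac16S_L(z)+o(1),\qquad w\to z .
\]
The \emph{Bergman tensor} is
\[
\beta_L:=\Re\bigl((S_L-S_h)\,\dr z^2\bigr),\qquad
S_h:=2(\varphi_{zz}-\varphi_z^2).
\]
\end{definition}

Here $S_L$ is the classical Bergman projective connection \cite{Fay}. Both $S_L$
and $S_h$ transform by the Schwarzian derivative, so $\beta_L$ is a tensor. Our
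first main result is the following.

\begin{theorem}\label{t:var}
The eta function of $\curl_L$ is holomorphic for $\Re s>-1$. Its value
$\eta=\eta(M,g,L)$ at zero satisfies, along any smooth family of metrics,
\begin{equation}\label{var}
12\pi^2\,\dot\eta=\int_M\langle C,\dot g\rangle\,\dr V
+\int_\Sigma\Bigl(\dot h\wedge(\iota^*P-\beta_L)+\dot\II\wedge\II\Bigr).
\end{equation}
In particular, $\eta(M,g,L)$ depends on $g$ only through its conformal class.
\end{theorem}

To integrate \eqref{var} we need three more definitions.

\emph{Chern--Simons integrals.} For a positively oriented orthonormal coframe
$e=(e^1,e^2,e^3)$, define the $\R^3$-valued 1-form $w$ by $\dr e+w\times e=0$.
Dot and cross products of forms include the exterior product. Put
\[
\cs(e):=\int_M\Bigl(w\cdot\dr w+\tfrac13\,w\cdot(w\times w)\Bigr).
\]
Suppose $g_0$ and $g_1$ induce conformal metrics on $\Sigma$. Choose coframes
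$e_0,e_1$ for them, joined by a path of coframes $e_t$ such that $\iota^*e_t$ is a
positive function times $\iota^*e_0$. Put
\begin{equation}\label{csrel}
\cs_M(g_1,g_0):=\cs(e_1)-\cs(e_0)-\int_\Sigma w_1\cdot w_0 .
\end{equation}

\emph{Schottky groups.} A Schottky group $\Gamma$ with domain of discontinuity
$D_\Gamma\subset\hat\C$ defines a handlebody
$N_\Gamma:=(\{x_3<0\}\cup D_\Gamma)/\Gamma$. Let $g_\Gamma$ be any smooth metric
on it in the Euclidean conformal class. By Koebe's retrosection theorem, every
Riemannian handlebody can be identified with some $N_\Gamma$ by an
orientation-preserving diffeomorphism which is conformal on the boundary. Zograf
proved (see \cite[Theorem~1]{MT}) that there is a nowhere vanishing holomorphic
function $F$ on Schottky space such that
\begin{equation}\label{zograf}
F(\Gamma)=\prod_{\{\gamma\}}\prod_{m\ge1}(1-q_\gamma^m)
\end{equation}
whenever the exponent of convergence of $\Gamma$ is less than~1. Here
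$\{\gamma\}$ runs over primitive conjugacy classes and $q_\gamma$ is the
multiplier, $|q_\gamma|<1$. In genus one $F=\prod(1-q^m)^2$, and in genus zero
$F=1$.

\emph{Angles.} Let $J$ be the Hodge star on 1-forms on $\Sigma$, and represent
classes by harmonic forms. There are an orthonormal basis $\alpha_j$ of $L_M$ and
angles $\theta_j\in[0,\pi)$ such that the forms
$\cos\theta_j\,\alpha_j+\sin\theta_j\,J\alpha_j$ span $L$. Put
\[
\ang(L):=\sum_{\theta_j\ne0}\Bigl(\frac{2\theta_j}{\pi}-1\Bigr).
\]

Our second main result evaluates the eta invariant for every $M$, $g$ and $L$.

\begin{theorem}\label{t:closed}
The function $\arg F$ has a continuous branch which vanishes at Schottky groups
contained in $\mathrm{PSL}(2,\R)$. With this branch the following hold.
\begin{enumerate}
\item[(a)] If $M$ is a handlebody, identified with $N_\Gamma$ as above, then
\[
\eta(M,g,L)=\frac{\cs_M(g,g_\Gamma)}{12\pi^2}+\frac2\pi\arg F(\Gamma)+\ang(L).
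\]
\item[(b)] In general, attach handlebodies $N=\bigsqcup N_{\Gamma_i}$ to $M$ by
conformal maps of the boundaries, to obtain a closed oriented manifold $X$. Extend
$g$ to a smooth metric $\tilde g$ on $X$ and take $Y$ as in \eqref{aps}. Then
\begin{multline}\label{closed}
\eta(M,g,L)=\frac13\int_Yp_1-\sign Y-\frac{\cs_N(\tilde g,g_\Gamma)}{12\pi^2}\\
-\frac2\pi\sum_i\arg F(\Gamma_i)+\ang(L)-\ang(L_N).
\end{multline}
\end{enumerate}
\end{theorem}

\begin{remark}
Guillarmou, Moroianu and Park \cite[Theorem~1.3]{GMP} identified $\arg F$ with an
eta invariant of the infinite-volume hyperbolic manifold, defined through a local
heat trace, for exponents of convergence less than~1. Related Chern--Simons
formulae appear in \cite{GM,MP}. The special case $g=g_\Gamma$ of (a) identifies
$\arg F$ with the asymmetry of a discrete spectrum on the whole of Schottky space.
\end{remark}

In Euclidean space $C=P=0$, so all spectral asymmetry comes from the boundary.
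This is the subject of our third main result. We identify $\R^3$ with the
imaginary quaternions, and orient the unit quaternions $\mathbb S^3$ so that
$(i,j,k)$ is a positive basis at $1$.

\begin{theorem}\label{t:euclid}
Let $M\subset\R^3$ be the closure of a smooth bounded domain.
\begin{enumerate}
\item[(a)] The eta invariant is preserved by orientation-preserving M\"obius
transformations. If $\Sigma$ moves with normal velocity $V$, then
\begin{equation}\label{hadamard}
\dot\eta=\frac1{6\pi^2}\int_\Sigma V\,\beta_L\wedge\II .
\end{equation}
\item[(b)] Suppose $f:\mathbb S^2\to\Sigma$ is an orientation-preserving conformal
diffeomorphism. Write $\dr f=e^{\phi}\,\psi\,\dr x\,\bar\psi$ with
$\psi:\mathbb S^2\to\mathbb S^3$. For any extension $\Psi$ of $\psi$ to the unit
ball $\mathbb B$,
\begin{equation}\label{spinor}
\eta=-\frac{2}{3\pi^2}\int_{\mathbb B}\Psi^*\mathrm{vol}_{\mathbb S^3}
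\mod\tfrac43\mathbb Z .
\end{equation}
\item[(c)] There are strictly convex bodies, arbitrarily $C^\infty$-close to a
ball, with $\eta\ne0$.
\end{enumerate}
\end{theorem}

The map $\psi$ is the spinor familiar from surface theory \cite{KPP}. Thus the
spectrum of curl assigns to a closed surface a measure of chirality which, like
the writhe of a curve \cite{BW}, is M\"obius invariant and odd under reflections.

The main new statements are \eqref{var}, \eqref{closed} and
Theorem~\ref{t:euclid}. Regularity at zero and the two propositions of
Section~\ref{s:glue} are tools, modelled on the product case. We prove them in the
form we need.

\subsection*{Structure of the paper}

Section~\ref{s:curl} collects the operator theory. In Section~\ref{s:trace} we
expand resolvent traces and isolate a single nonlocal term, which is evaluated in
Section~\ref{s:bergman}. Theorem~\ref{t:var} is proved in Section~\ref{s:var}.
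Section~\ref{s:glue} treats changes of $L$ and gluing. Theorems~\ref{t:closed}
and~\ref{t:euclid} are proved in Sections~\ref{s:closed} and~\ref{s:euclid}.
Section~\ref{s:open} records what is left open, and Appendix~\ref{s:cs} contains
the variation of the Chern--Simons integral.

\subsection*{Notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\ \hline
$\Delta$, $\Delta_\Sigma$&Nonnegative Hodge Laplacians on 1-forms on $M$, $\Sigma$\\
$(\lambda_j,u_j)$&Orthonormal eigensystem of $\curl_L$\\
$(\mu_i,\alpha_i)$&Orthonormal eigensystem of $\Delta_\Sigma$ in $\cL$\\
$\Pi$&Orthogonal projection onto $\cL$\\
$\tau$, $\kappa$&Resolvent parameter, $\kappa=(\|\xi\|^2+\tau)^{1/2}$\\
$\Theta$, $\Theta_k$&Resolvent traces \eqref{Theta}\\
$a^\circ$&Trace-free part of a symmetric tensor on $\Sigma$\\
$h''$&$\partial_r^2h_r|_{r=0}$\\ \hline
\end{tabular}
\end{center}

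\section{The operator curl with boundary conditions}\label{s:curl}

We use the Friedrichs--Gaffney theorem \cite[Chapter~5, \S9]{Taylor}: if
$u,\dr u,\delta u\in L^2$ and $u(\nu)=0$, then $u\in W^1$, with a corresponding
estimate. We also use two elementary facts. First, the Hodge decomposition on
$\Sigma$ gives
\begin{equation}\label{lag}
\cL^\perp=J\cL .
\end{equation}
Second, if $u\in W^1$ and $\iota^*u\in\cL$, then the projection of $u$ onto $\cJ$
is $u-\dr f$, where $f\in W^2$ solves a Neumann problem. This projection lies in
the domain of $\curl_L$ and has the same curl as~$u$.

Let $\Delta_L$ be the operator of the closed form $\|\dr u\|^2+\|\delta u\|^2$ on
$\cV_L$. The next proposition is essentially known \cite{YG,HKT}.

\begin{proposition}\label{p:sa}
The operator $\curl_L$ is self-adjoint, with kernel isomorphic to
$\{c\in H^1(M;\R):\iota^*c\in L\}$. The splitting $\cJ\oplus\dr W^1$ reduces
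$\Delta_L$, whose part in $\cJ$ is $\curl_L^2$. The spectrum is discrete and
\eqref{eta} converges absolutely for $\Re s>3$.
\end{proposition}

\begin{proof}
By \eqref{green}, $\curl_L$ maps into $\cJ$ and is symmetric. Its domain contains
the projections of compactly supported forms, so it is dense. Let
$\curl_L^*v=v'$. By the second fact, $\langle\curl u,v\rangle=\langle u,v'\rangle$
for all smooth $u$ with $\iota^*u\in\cL$. Hence $\curl v=v'$ and $v\in W^1$. Now
\eqref{green} and \eqref{lag} give $\iota^*v\in\cL$, which proves
self-adjointness. The kernel is given by Hodge theory.

For $u\in\cV_L$ both $\dr f$ and $u-\dr f$ lie in $\cV_L$, and they are orthogonal
for the quadratic form. This gives the reduction. The last claim follows by
min--max comparison of $\Delta_L$ with the Laplacian under absolute boundary
conditions.
\end{proof}

For a field $k$ of symmetric endomorphisms of $T^*M$ and $\tau>0$, put
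\begin{equation}\label{Theta}
\Theta_k(\tau):=\Tr\bigl(k\curl(\Delta_L+\tau)^{-3}\bigr)
=\sum_j\frac{\langle k\curl u_j,u_j\rangle}{(\lambda_j^2+\tau)^3},
\qquad\Theta:=\Theta_{\mathrm{Id}} .
\end{equation}
Euler's beta integral gives, for $3<\Re s<5$,
\begin{equation}\label{mellin}
\eta(s)=\frac{2}{\Gamma(\sigma)\Gamma(3-\sigma)}
\int_0^\infty\tau^{2-\sigma}\,\Theta(\tau)\,\dr\tau,\qquad\sigma=\frac{s+1}2 .
\end{equation}
At $s=0$ the prefactor equals $8/(3\pi)$. We shall repeatedly use the identity
\begin{equation}\label{scal}
\partial_x\bigl(x(x^2+\tau)^{-3}\bigr)
=-2\tau^{-3/2}\,\partial_\tau\bigl(\tau^{5/2}(x^2+\tau)^{-3}\bigr).
\end{equation}

\begin{lemma}\label{l:dot}
Along a smooth family $g_t$, the nonzero eigenvalues are locally uniformly bounded
away from zero, and
\[
\dot\Theta=-2\tau^{-3/2}\,\partial_\tau(\tau^{5/2}\Theta_k),\qquad
k:=\dot g\,g^{-1}-\tfrac12(\tr_g\dot g)\,\mathrm{Id} .
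\]
\end{lemma}

\begin{proof}
The space $\mathcal E:=\{\dr u:u\in W^1,\ \iota^*u\in\cL\}$ and the symmetric form
$(\dr u,\dr v)\mapsto\int_Mu\wedge\dr v$ on it do not involve the metric. For each
metric, $*\mathcal E$ is the range of $\curl_L$, and the operator $T_t$
representing the form is unitarily equivalent to $\curl_L^{-1}$ on that range.

We have $T_t=B_t^{-1}T_0$, where the bounded invertible operator $B_t$ represents
the inner product of $g_t$. This proves the first claim, and shows that $T_t$ is
smooth in the Schatten class $\mathfrak S_4$. Hence
$\Theta=\Tr\bigl(T_t^5(1+\tau T_t^2)^{-3}\bigr)$ may be differentiated under the
trace. Since $\dot{*}\,{*}=k$ on 1-forms, the diagonal entry of $\dot T$ at $*u_j$
is $-\lambda_j^{-2}\langle k\curl u_j,u_j\rangle$. The chain rule and \eqref{scal}
finish the proof.
\end{proof}

\section{Traces of powers of the resolvent}\label{s:trace}

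A \emph{local invariant of weight $j$} is a scalar function given, in all
positively oriented coordinates, by one polynomial in the jets of $g$ and $k$. Its
coefficients are smooth functions of $g$, and each monomial contains $j$
derivatives. On $\Sigma$ we use boundary normal coordinates. An invariant is
\emph{odd} if it changes sign with the orientation.

\begin{proposition}\label{p:trace}
Suppose that near $\Sigma$ the field $k$ preserves the normal and tangential
subbundles, and let $k_T$ be its tangential block on $\Sigma$. As $\tau\to\infty$,
\begin{multline}\label{trace}
\Theta_k(\tau)=\sum_{j=0}^3\tau^{-1-j/2}
\Bigl(\int_MI_j\,\dr V+\int_\Sigma I'_{j-1}\,\dr A\Bigr)\\
+\frac3{16}\sum_i\frac{\langle k_TJ\alpha_i,\alpha_i\rangle}{(\mu_i+\tau)^{5/2}}
+O(\tau^{-3}\log\tau).
\end{multline}
Here $I_j$, $I_j'$ are odd local invariants of weight $j$, linear in $k$, and
$I'_{-1}=0$. The polynomials defining them do not depend on $M$ or $L$. The
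estimate is uniform in compact smooth families of $(g,k,L)$.
\end{proposition}

Let $\Psi^m_\tau$ be the usual class of classical pseudodifferential operators
with parameter on $\Sigma$, where $\tau$ has weight two. Their symbols expand in
terms homogeneous in $(\xi,\sqrt\tau)$ and satisfy
$|\partial_x^\alpha\partial_\xi^\beta\partial_\tau^na|\lesssim
\kappa^{m-|\beta|-2n}$ for $\tau\ge1$. The projection $\Pi$ is a classical operator
of order zero which depends on $L$ only through a smoothing term. It does not
belong to $\Psi^0_\tau$. We therefore need the following simple case of the
analysis of Grubb and Seeley \cite{GS}.

\begin{lemma}\label{l:mixed}
Let $A$ be a finite product of copies of $\Pi$ and of operators in
$\Psi_\tau^{m_i}$, where $m_i\le0$ and $m:=\sum m_i<-2$. Let $a_m,a_{m-1}$ be the
first two homogeneous terms given by the composition formula. In local
coordinates the kernel of $A$ on the diagonal is
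\[
\frac1{4\pi^2}\sum_{j=0}^1\tau^{(m+2-j)/2}\int_{\R^2}a_{m-j}(x,\xi,1)\,\dr\xi
+O(\tau^{m/2}\log\tau).
\]
\end{lemma}

\begin{proof}
Let $S^{l,m}$ consist of the symbols with
$|\partial_x^\alpha\partial_\xi^\beta a|\lesssim
\langle\xi\rangle^{l-|\beta|}\kappa^m$ uniformly in $\tau\ge1$. These weights are
uniformly admissible for the metric $\dr x^2+\langle\xi\rangle^{-2}\dr\xi^2$, so the
composition formula holds with uniform remainders \cite[\S18.5]{Hormander}. The
symbols of $\Pi$ and of an element of $\Psi_\tau^{m_i}$ lie in $S^{0,0}$ and
$S^{0,m_i}$. Each further term of their expansions lowers $l$ by one. Localisation
produces smooth kernels of size $O(\tau^{m/2})$.

Thus the symbol of $A$ equals $\chi(\xi)(a_m+a_{m-1})$ modulo $S^{-2,m}$, where
$\chi$ cuts off a neighbourhood of $\xi=0$. The remainder contributes
$O(\int\langle\xi\rangle^{-2}\kappa^m\,\dr\xi)=O(\tau^{m/2}\log\tau)$. Moreover
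$|a_{m-j}|\lesssim|\xi|^{-j}\kappa^m$, which is integrable at $\xi=0$ for $j\le1$.
Removing $\chi$ therefore costs $O(\tau^{m/2})$. Rescaling $\xi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trace}]
\textbf{Step 1: reduction to the boundary.} Let $\Delta_D$ be the realisation with
all components zero on $\Sigma$. For a 1-form $\alpha$ on $\Sigma$, let $K\alpha$
solve $(\Delta+\tau)u=0$, $\iota^*u=\alpha$, $u(\nu)=0$. Put
\[
\Lambda\alpha:=\iota^*(\nu\lrcorner\,\dr K\alpha),\qquad G:=K^*k\curl K .
\]
The decomposition $\cV_L=W_0^1\oplus K(\cL\cap W^{1/2})$ is orthogonal for the form
of $\Delta_L+\tau$, and this form equals $\langle\Lambda\alpha,\alpha\rangle$ at
$K\alpha$. Therefore
\begin{equation}\label{krein}
(\Delta_L+\tau)^{-1}=(\Delta_D+\tau)^{-1}+KUK^*,\qquad
U:=(\Pi\Lambda|_{\cL})^{-1}\Pi .
\end{equation}

\textbf{Step 2: the Dirichlet problem.} This problem is elliptic with parameter,
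and we use two standard consequences \cite{Seeley,Grubb96},
\cite[\S1.11]{Gilkey}.

First, $\Tr(k\curl e^{-t\Delta_D})$ has an expansion in the powers $t^{(j-4)/2}$.
The coefficients are integrals of local invariants of weight $j$ on $M$ and $j-1$
on $\Sigma$. By the Laplace transform, $\Delta_D$ contributes to \eqref{trace}
local terms of the stated form and an error $O(\tau^{-3})$.

Second, $K$ is a Poisson operator with parameter. The $j$-th term of its symbol is
$e^{r\kappa}$ times a polynomial in $r$. It is homogeneous of degree $-j$ in
$(1/r,\xi,\sqrt\tau)$ and has weight $j$ in the jets of $g$. The leading term is
$e^{r\kappa}$. It follows that $\Lambda\in\Psi^1_\tau$, with principal symbol
$\kappa$, and that $G\in\Psi^0_\tau$. For a tangential form $u$, the tangential part
of $\curl u$ is $J\partial_ru$. So the principal symbol of $G$ is
\[
\int_{-\infty}^0e^{r\kappa}\,k_TJ\,\kappa\,e^{r\kappa}\,\dr r=\tfrac12k_TJ=:G_0 .
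\]

\textbf{Step 3: expansion of $U$.} The operator
$\Lambda_0:=(\Delta_\Sigma+\tau)^{1/2}\in\Psi^1_\tau$ commutes with $\Pi$. Put
$Q:=\Lambda-\Lambda_0\in\Psi_\tau^0$ and $U_0:=\Lambda_0^{-1}\Pi$. Then
\begin{equation}\label{U}
U=U_0-U_0QU,\qquad\partial_\tau U=-U(\partial_\tau\Lambda)U .
\end{equation}
For large $\tau$ the resulting Neumann series converges in any given Sobolev
space, and $\Lambda_0U$ is uniformly bounded.

Apply $\frac12k\curl\partial_\tau^2$ to \eqref{krein}. The second term becomes a
combination of products $(k\curl\partial_\tau^aK)(\partial_\tau^bU\,\partial_\tau^cK^*)$
with $a+b+c=2$. The right factor maps $L^2(M)$ to $W^{3/2+2b+2c}(\Sigma)$, and the
left factor maps $W^{1/2-2a}(\Sigma)$ to $L^2(M)$. The embedding between these
spaces on $\Sigma$ is of trace class. We may therefore permute the factors
cyclically, and the contribution to $\Theta_k$ is
$\frac12\Tr\partial_\tau^2(GU)$. Write
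\[
GU=G_0U_0+\bigl\{(G-G_0)U_0-GU_0QU_0+G(U_0Q)^2U_0\bigr\}-G(U_0Q)^3U .
\]

\textbf{Step 4: the three terms.} The first term gives exactly the series in
\eqref{trace}.

After two differentiations, the last term is a sum of products of uniformly
bounded operators and negative powers of $\Lambda_0$ of total order $-8$. By
H\"older's inequality its trace is $O(\Tr\Lambda_0^{-8})=O(\tau^{-3})$.

To the terms in braces, differentiated twice, we apply Lemma~\ref{l:mixed} with
$m=-6$ or $m=-7$. They give multiples of $\tau^{-2}$ and $\tau^{-5/2}$, up to
$O(\tau^{-3}\log\tau)$. The $j$-th terms in the symbols of $\Lambda$, $\Lambda_0$,
$G$ and $\Pi$ have weight $j$, so the two coefficients have weights 1 and 2. They
are invariants because they occur in the pointwise expansion of the trace of an
invariantly defined kernel.

Finally, reversing the orientation changes the signs of $\curl$ and $J$ and
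nothing else, so all invariants are odd. Every estimate above involves finitely
many seminorms, which gives uniformity.
\end{proof}

\section{The Bergman tensor}\label{s:bergman}

We now evaluate the series in \eqref{trace}. The relation between Green functions
and $B_L$ is classical, but we need the exact constant.

\begin{lemma}\label{l:bergman}
As $t\to0^+$, uniformly on $\Sigma$,
\[
\Bigl(\sum_ie^{-t\mu_i}\,\alpha_i\otimes\alpha_i\Bigr)^{\!\circ}
=-\frac1{12\pi}\,\beta_L+O(t).
\]
\end{lemma}

\begin{proof}
The kernel of $\Pi$ is
$\dr_x\dr_y\mathcal G+\sum_{\mu_i=0}\alpha_i(x)\otimes\alpha_i(y)$, where
$\mathcal G$ is the scalar Green function. Let $\Pi_{zw}$ be its coefficient of
$\dr z\otimes\dr w$. By \eqref{lag}, $\Pi+J\Pi J^{-1}=\mathrm{Id}$, so
$\Pi_{\bar zw}=0$ off the diagonal. There the form $\Pi_{zw}\,\dr z$ is closed,
hence holomorphic, and its periods are those of a class in $L\otimes\C$.

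The kernel $\Pi^t$ of $\Pi e^{-t\Delta_\Sigma}$ is
$\Pi-\dr_x\dr_y\int_0^t\mathfrak e_s\,\dr s$, where $\mathfrak e_s$ is the scalar
heat kernel. Let $\rho$ be the distance and $\mathcal K$ the Gauss curvature. Near
the diagonal,
\[
\mathfrak e_s=\frac{e^{-\rho^2/4s}}{4\pi s}\,(a_0+sa_1+s^2a_2)+O_{C^2}(1),
\]
with $a_0=1+\mathcal K\rho^2/12+O(\rho^3)$ and $a_1=\mathcal K/3+O(\rho)$. Also
\[
\int_0^ts^{m-1}e^{-\rho^2/4s}\,\dr s
=-\frac{(-\rho^2/4)^m}{m!}\log\rho^2+\phi_m(\rho^2,t),
\]
where $\phi_m$ is smooth in $\rho^2$ and $\phi_m(0,t)=O(t)$ for $m\ge1$. The total
coefficient of $\log\rho^2$ in $\int_0^t\mathfrak e_s\,\dr s$ is thus a smooth
function equal to $-\frac1{4\pi}+O(\rho^3)$. On the diagonal
$\partial_z\partial_w\rho^2=0$, so $\partial_z\partial_w(a_m\phi_m)$ is zero there
for $m=0$ and is $O(t)$ for $m\ge1$. Consequently
\begin{equation}\label{split}
\Pi^t_{zw}\big|_{z=w}
=\lim_{z\to w}\Bigl(\Pi_{zw}+\frac1{4\pi}\partial_z\partial_w\log\rho^2\Bigr)+O(t).
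\end{equation}

Next,
\[
\partial_z\partial_w\log\rho^2=(z-w)^{-2}+\tfrac16S_h+o(1),\qquad z\to w .
\]
Both sides transform in the same way, so it is enough to check this at $w=0$ in a
coordinate with $\varphi=c|z|^2+O(|z|^3)$. There $S_h(0)=0$. Comparison with
constant curvature shows that $\rho^2/|z-w|^2$ is $1$ plus a Hermitian form in
$(z,w)$, up to third order. The Hermitian form does not contribute.

It follows that $-4\pi\Pi_{zw}$ has the properties of $B_L$. These determine
$B_L$, because a holomorphic form $\omega$ with class in $L\otimes\C$ has
$\int\omega\wedge\bar\omega=0$. So the limit in \eqref{split} is
$-(S_L-S_h)/(24\pi)$. The trace-free part in the lemma is
$2\Re(\Pi^t_{zw}|_{z=w}\,\dr z^2)$.
\end{proof}

In particular, $\beta_L$ does not depend on the orientation of $\Sigma$. Pointwise
we have $\langle k_TJ\alpha,\alpha\rangle\,\dr A=-k_T\wedge(\alpha\otimes\alpha)$.
Lemma~\ref{l:bergman} and the Laplace transform therefore give
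\begin{equation}\label{nonlocal}
\frac3{16}\sum_i\frac{\langle k_TJ\alpha_i,\alpha_i\rangle}{(\mu_i+\tau)^{5/2}}
=\frac{\tau^{-5/2}}{64\pi}\int_\Sigma k_T\wedge\beta_L+O(\tau^{-7/2}).
\end{equation}

\section{The eta invariant and its variation}\label{s:var}

This section contains the proof of Theorem~\ref{t:var}. We use Weyl's theorem
\cite{Gilkey}: an odd local invariant is a combination of complete contractions
containing one volume tensor. On $M$ the other factors are covariant derivatives
of $\Ric$ and $k$. On $\Sigma$ they are tangential covariant derivatives of
$\mathcal K$ and of the normal derivatives of $h_r$ and $k$.

\subsection{Regularity at zero}

Take $k=\mathrm{Id}$. Each term of the series in \eqref{trace} vanishes. The only
candidate for an odd interior invariant of weight at most three is
$E^{ijk}\nabla_i\Ric_{jk}=0$. On $\Sigma$, in weight at most two, one can only
contract the area form with symmetric tensors formed from $h$, $\II$, $\II^2$ and
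$h''$. These contractions vanish too. Hence
\begin{equation}\label{decay}
\Theta(\tau)=O(\tau^{-3}\log\tau),
\end{equation}
and \eqref{mellin} continues $\eta(s)$ holomorphically to $\Re s>-1$.

\subsection{The form of the variation}

Both sides of \eqref{var} are unchanged if $g_t$ is pulled back by diffeomorphisms
fixing $\Sigma$ pointwise. For the interior integral this holds because $C$ is
divergence-free. We may thus assume that all $g_t$ have the form $\dr r^2+h_r$ on a
fixed collar. Then the field $k$ of Lemma~\ref{l:dot} satisfies the hypothesis of
Proposition~\ref{p:trace}, and $k_T^\circ=\dot h^\circ$. By \eqref{mellin} and
Lemma~\ref{l:dot},
\begin{equation}\label{limit}
\eta(g_{t_1})-\eta(g_{t_0})
=-\frac{16}{3\pi}\lim_{\tau\to\infty}\int_{t_0}^{t_1}\tau^{5/2}\,\Theta_k(\tau)\,\dr t .
\end{equation}
Since the limit exists, the terms with $j\le2$ in \eqref{trace} integrate to zero.
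Hence $\dot\eta$ is $-16/(3\pi)$ times the coefficient of $\tau^{-5/2}$ in
$\Theta_k$. By \eqref{nonlocal}, the nonlocal part of $12\pi^2\dot\eta$ is
$-\int_\Sigma\dot h\wedge\beta_L$.

Integrate the interior term by parts to remove all derivatives from $\dot g$. This
creates odd boundary invariants of weight two. It leaves the pairing of $\dot g$
with a symmetric contraction of $E\otimes\nabla\Ric$, which must be a multiple of
$C$.

Now consider an odd boundary invariant of weight two, linear in $\dot g$. Counting
indices shows that it contains an even number of tangential derivatives. If there
are two, it is a contraction of $\nabla\nabla\dot h$ and integrates to zero. If
there are none, it is built from at most three symmetric 2-tensors. A rotation acts
on trace-free parts by twice its angle. Hence exactly two trace-free parts occur,
and they are paired by $\wedge$. This leaves
\[
\Xi:=\int_\Sigma\Bigl(c_1\,\dot\II\wedge\II+c_2\,\dot h\wedge h''
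+c_3\,(\tr\II)\,\dot h\wedge\II\Bigr).
\]
The local boundary terms in \eqref{var} are also of this type. So there are
universal constants $c_0,\dots,c_3$ such that
\begin{equation}\label{ansatz}
12\pi^2\dot\eta=c_0\int_M\langle C,\dot g\rangle\,\dr V
+\int_\Sigma\Bigl(\dot h\wedge(\iota^*P-\beta_L)+\dot\II\wedge\II\Bigr)+\Xi .
\end{equation}

\subsection{The constants}

The Berger sphere has a coframe with $\dr e^1=\frac2ae^2\wedge e^3$,
$\dr e^2=\frac2ae^3\wedge e^1$ and $\dr e^3=2a\,e^1\wedge e^2$. Its volume is
$2\pi^2a$ and its eta invariant is $\frac23(a^2-1)^2$; see \cite[Appendix~D]{CV}.
Here $w=(-ae^1,-ae^2,(a-\frac2a)e^3)$, so
\[
\cs(e)=8\pi^2(a^4-2a^2+2)=12\pi^2\eta+8\pi^2 .
\]
Lemma~\ref{l:cs}(a) gives $c_0=1$.

Next take $M=\mathbb T^2\times[-1,0]$ with translation-invariant metrics $h_r$,
which we vary only near $r=0$. Locally we can choose $h_r$ to depend smoothly on
the triple of constant matrices $(h,\II,h'')$. By \eqref{ansatz} and
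Lemma~\ref{l:cs}(b),
\[
\Xi-\int_\Sigma\dot h\wedge\beta_L
\]
is the differential of $12\pi^2\eta-\cs(e)$. It is therefore a closed 1-form on the
space of triples. Its second term involves $h$ alone, so $\dr\Xi$ vanishes on any
pair of directions one of which fixes $h$. Two variations of $\II$ give $c_1=0$.
Variations of $h''$ and $h$ give $c_2=0$. Variations of $\II$ and $h$ then give
$c_3=0$. This proves \eqref{var}.

Finally, if $\dot g=2\sigma g$, then $\dot h=2\sigma h$ and
$\dot\II=\sigma\II+(\partial_\nu\sigma)h$. Every term on the right of \eqref{var}
vanishes, which proves conformal invariance. \qed

\section{Changing the Lagrangian and gluing}\label{s:glue}

The first proposition is the analogue for curl of a theorem of Lesch and
Wojciechowski \cite{LW}.

\begin{proposition}\label{p:lag}
We have $\eta(M,g,L)=\eta(M,g,L_M)+\ang(L)$.
\end{proposition}

\begin{proof}
Rotate the basis vectors of $L_M$ one at a time. It suffices to consider
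$L_\theta=L'\oplus\R\alpha_\theta$ for $0\le\theta<\pi$. Here
$\alpha_\theta=\cos\theta\,\alpha+\sin\theta\,J\alpha$, the form $\alpha\in L_M$ has
norm one, and $L'$ is orthogonal to $\alpha$ and $J\alpha$.

For nonreal $z$ let $R_\theta:=(\curl_{L_\theta}-z)^{-1}$ and
$c_\theta(f):=\langle\iota^*R_\theta f,\alpha_\theta\rangle$, with inner products
extended bilinearly. Formula \eqref{green} gives
\[
\langle(R_{\theta'}-R_\theta)f',f\rangle
=\sin(\theta'-\theta)\,c_{\theta'}(f')\,c_\theta(f).
\]
By the Friedrichs--Gaffney estimate, the functionals $c_\theta$ are uniformly
bounded. The identity then shows that $R_\theta$ is continuous as a map into $W^1$,
so $c_\theta$ is continuous. Hence $R_\theta-R_0$ is continuously differentiable in
trace norm, with derivative $c_\theta\otimes c_\theta$. Put
$c_j:=\langle\iota^*u_j,\alpha_\theta\rangle$. By partial fractions, the formula of
Lemma~\ref{l:dot} holds with $\langle k\curl u_j,u_j\rangle$ replaced by $-c_j^2$.

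For $\theta>0$ the kernel is constant and $c_j=0$ on it. The sum
$\sum c_j^2(\lambda_j^2+\tau)^{-1}$ is the squared norm of the functional
$u\mapsto\langle\iota^*u,\alpha_\theta\rangle$ for the form of
$\Delta_{L_\theta}+\tau$, since this functional vanishes on gradients. By the
decomposition preceding \eqref{krein}, it equals
$\langle U\alpha_\theta,\alpha_\theta\rangle$. As $\alpha_\theta$ is harmonic,
\eqref{U} gives
\[
\sum_j\frac{c_j^2}{(\lambda_j^2+\tau)^3}
=\tfrac12\partial_\tau^2\langle U\alpha_\theta,\alpha_\theta\rangle
=\tfrac38\tau^{-5/2}+O(\tau^{-3}).
\]
As in \eqref{limit}, we obtain $\partial_\theta\eta=2/\pi$ on $(0,\pi)$.

At $\theta=0$ the kernel has one extra dimension. Exactly one eigenvalue leaves
zero, with slope $-\sum_{\lambda_j=0}c_j^2<0$. The contribution of the other
eigenvalues to \eqref{mellin} is continuous, because \eqref{decay} is uniform. So
$\eta$ jumps by $-1$.
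\end{proof}

The second proposition corresponds to the gluing laws of \cite{Bunke,BL,KL}. The
idea of rotating the transmission condition comes from that literature.

\begin{proposition}\label{p:glue}
Let a surface $\Sigma$ divide a closed oriented Riemannian 3-manifold $X$ into $M$
and $N$. Then $\eta(X)=\eta(M,g,L_N)+\eta(N,g,L_N)$.
\end{proposition}

\begin{proof}
Put $L:=L_N$. The boundary terms in \eqref{var} for $M$ and $N$ cancel, since the
orientations of $\Sigma$ are opposite and $\II$ changes sign. The difference of the
two sides is therefore independent of the metric. We may assume that $X$ contains
a product collar $\Sigma\times[-1,1]$. Let $Z$ be a second copy of this collar,
with the condition $L$ at both ends. Reflection shows that $\eta(Z)=0$.

\textbf{Step 1: a deformation.} A form on $X\sqcup Z$ restricts to an
$\R^2$-valued form on the collar. Let $\mathsf I$ be the generator of rotations of
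$\R^2$, and let $\chi\in C_c^\infty(-1,1)$ have integral one. Put
\[
\dr_\theta:=\dr+\theta\chi(r)\,\mathsf I\,\dr r\wedge,\qquad0\le\theta\le\pi/2 .
\]
Conjugation by $\exp(\theta\,\mathsf I\int^r\chi)$ on the collar turns $\dr_\theta$
into $\dr$ and reglues the two sheets by a rotation $\mathsf R_\theta$.
Proposition~\ref{p:sa} and its proof apply to $\dr_\theta$. They give a Laplacian
$\Delta_\theta$ with fixed form domain. They also give an operator
$\curl_\theta=*\dr_\theta$, which we extend by zero to $\dr_\theta W^1$. Its domain
is independent of $\theta$, and $\curl_\theta=\curl_0+\theta A$ with the bounded
symmetric operator $A:=\chi\,\mathsf I*\dr r\wedge$.

At $\theta=\pi/2$ we obtain the operators of $M$ and $N$ with lengthened collars.
Lengthening does not change their eta invariants, by \eqref{var} and because
$C(\partial_r,\partial_r)=0$ on a product.

\textbf{Step 2: no eigenvalue approaches zero.} Let $b^1_\theta$ and $b^0_\theta$
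be the dimensions of the kernels of $\Delta_\theta$ and of the corresponding
Neumann Laplacian on functions. Both spectra are continuous in $\theta$. The
nonzero spectrum of the first consists of that of the second and of the nonzero
numbers $\lambda_j^2$. So it is enough to show that $b^1_\theta-b^0_\theta$ is
constant.

Cut both collars at $r=0$. The Mayer--Vietoris sequence, restricted to classes
which satisfy the boundary conditions, shows that $b^1_\theta-b^0_\theta$ is a
constant minus the rank of the difference map
\[
(H^1(M)\oplus L)\oplus(H^1(N)\oplus L)\longrightarrow H^1(\Sigma)\oplus H^1(\Sigma).
\]
Its image is $\mathsf R_\theta(L_M\oplus L)+(L\oplus L)$. This space has constant
dimension, because $\mathsf R_\theta$ preserves $L\oplus L$.

\textbf{Step 3: the variation vanishes.} By Step~2, zero remains an isolated point
of the spectrum and does not split. Perturbation theory then gives
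$\langle Au,u\rangle=0$ on $\ker\curl_\theta$. The other eigenvalues have analytic
branches with bounded derivatives $\langle Au_j,u_j\rangle$. Hence \eqref{limit}
holds between $\theta=0$ and $\theta=\pi/2$, with $\Theta_k$ replaced by
$\Tr(A(\Delta_\theta+\tau)^{-3})$.

Near the support of $A$, the operator $\Delta_\theta$ is conjugate to two copies of
the product Laplacian, and the conjugation commutes with $A$. Since
$\tr\mathsf I=0$, the interior parametrix shows that this trace is
$O(\tau^{-\infty})$. The two ends of the deformation thus have the same eta
invariant.
\end{proof}

\section{The closed formula}\label{s:closed}

We integrate \eqref{var} first with the conformal structure of the boundary fixed,
and then along Schottky space.

\begin{proposition}\label{p:rel}
Suppose $g_0$ and $g_1$ induce conformal metrics on $\Sigma$, and $\Sigma$ is
umbilic for $g_0$. Then
\[
12\pi^2\bigl(\eta(M,g_1,L)-\eta(M,g_0,L)\bigr)=\cs_M(g_1,g_0).
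\]
\end{proposition}

\begin{proof}
A path of coframes as in \eqref{csrel} exists. Indeed, $M$ is parallelisable; for
$g_t=(1-t)g_0+tg_1$ the condition on $\iota^*e_t$ determines $e_t$ along $\Sigma$;
and homotopy lifting extends it to $M$.

Take any such path, with $\iota^*e_t=e^{\phi}\iota^*e_0$, $\phi=\phi_t$. Then
$\dot h^\circ=0$. In the notation of Lemma~\ref{l:cs}, $\iota^*(\dot e\cdot\mathsf p)=0$
since $P$ is symmetric. By \eqref{var} and Lemma~\ref{l:cs}(a), it remains to show
that
\[
\int_\Sigma\dot w\cdot(w-w_0)=\int_\Sigma\dot\II\wedge\II .
\]
The integrand on the left is invariant under $t$-independent rotations of the
coframes. So we may assume locally that $\iota^*e^3=0$ and use \eqref{adapted}. The
first two components of $\dot w\cdot w$ give $\dot\II\wedge\II$. Those of
$\dot w\cdot w_0$ give the wedge of a symmetric tensor with $\II_0$, which vanishes
by umbilicity. Lastly $\iota^*(w^3-w_0^3)=\pm J\dr\phi$, so the third component
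contributes the exact form $\dr\dot\phi\wedge\dr\phi$.
\end{proof}

\begin{proposition}\label{p:schottky}
The function $\Gamma\mapsto\frac\pi2\eta(N_\Gamma,g_\Gamma,L_{N_\Gamma})$ is a
continuous branch of $\arg F$, and it vanishes if
$\Gamma\subset\mathrm{PSL}(2,\R)$.
\end{proposition}

\begin{proof}
Put $L:=L_{N_\Gamma}$. A smooth path in Schottky space gives a smooth family of
conformally flat metrics with umbilic boundary on a fixed handlebody. Along it
$C=0$ and $\dot\II\wedge\II=0$. In the Schottky coordinate $z$, the conformal
transformation law of $P$ gives $(\iota^*P)^\circ=-\Re(S_h\,\dr z^2)$. Hence
$(\iota^*P)^\circ-\beta_L=-\Re(S_L\,\dr z^2)$. Write
$\dot h^\circ=2e^{2\varphi}\Re(\bar\mu\,\dr z^2)$, so that $\mu$ is the Beltrami
differential of the deformation. Then \eqref{var} becomes
\begin{equation}\label{belt}
\dot\eta=\frac1{3\pi^2}\,\Im\int_\Sigma\mu\,S_L\,\dr x\,\dr y .
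\end{equation}

The next computation is due to Zograf; see \cite{MT}. If the exponent of
convergence is less than~1, then $B_L=\sum_\gamma\gamma'(w)(z-\gamma w)^{-2}$.
Indeed, this series converges, has the required singularity and has zero periods
on the meridians. Thus
\[
S_L=6\sum_{\gamma\ne1}\frac{\gamma'(z)}{(z-\gamma z)^2}.
\]
For $\gamma z=q^nz$ the summand is $q^n(1-q^n)^{-2}z^{-2}$. The variation of the
modulus of a torus is given by
$\int_{\C^*/\langle q\rangle}\mu z^{-2}\,\dr x\,\dr y=-\pi\dot q/q$. We group the
terms by conjugacy classes and unfold the integral, noting that the limit set has
zero area. This gives
\[
\int_\Sigma\mu\,S_L\,\dr x\,\dr y
=-6\pi\sum_{\{\gamma\}}\sum_{n\ge1}
\frac{q_\gamma^n}{(1-q_\gamma^n)^2}\,\frac{\dot q_\gamma}{q_\gamma}
=6\pi\,\frac{\dr}{\dr t}\log F .
\]
The normalised bidifferential depends holomorphically on moduli \cite{Fay}. So
both ends of this identity are holomorphic 1-forms on Schottky space, which is
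connected. They agree on an open set, hence everywhere. By \eqref{belt},
$\dr\eta=\frac2\pi\,\dr\arg F$.

If $\Gamma\subset\mathrm{PSL}(2,\R)$, complex conjugation induces an
orientation-reversing conformal involution of $N_\Gamma$, so $\eta=0$. Such a group
has exponent less than~1, and $F>0$ by \eqref{zograf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Part (a) is the sum of the identities in Propositions~\ref{p:lag}, \ref{p:rel}
and~\ref{p:schottky}. For (b), Propositions~\ref{p:lag} and~\ref{p:glue} give
\[
\eta(M,g,L)=\eta(X)-\eta(N,\tilde g,L_N)+\ang(L)-\ang(L_N).
\]
Apply \eqref{aps} to $X$ and part (a) to each component of $N$.
\end{proof}

\section{Bodies in Euclidean space}\label{s:euclid}

\begin{proof}[Proof of Theorem~\ref{t:euclid}]
(a) M\"obius invariance follows from conformal invariance. Under a normal motion,
$\dot h=2V\,\II$ and $\dot\II=-\nabla^2V+V\,\II^2$. We have $\II^2\wedge\II=0$. By
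the Codazzi equation, $\nabla^2V\wedge\II=\dr(\II(\nabla V,\cdot))$. Since $C=P=0$,
formula \eqref{var} reduces to \eqref{hadamard}.

(b) By the theorems of Alexander and Smale, $f$ extends to a diffeomorphism
$\Phi:\mathbb B\to M$. Apply Proposition~\ref{p:rel} to the Euclidean metric $g_0$
on $\mathbb B$, with $e_0=\dr x$, and to $g_1=\Phi^*g$. The ball has $\eta=0$ by
reflection, and $w_0=0$.

Since $\mathbb B$ is simply connected, $e_1=\bar\Psi\,\dr\Phi\,\Psi$ for a map
$\Psi:\mathbb B\to\mathbb S^3$. The condition on $\iota^*e_1$ says that $\Psi$
extends $\psi$, after a possible change of sign. We find $w_1=2\bar\Psi\,\dr\Psi$
and $\dr w_1=-\frac12w_1\times w_1$. Therefore
\[
12\pi^2\eta=\cs(e_1)=-\int_{\mathbb B}w_1^1\wedge w_1^2\wedge w_1^3
=-8\int_{\mathbb B}\Psi^*\mathrm{vol}_{\mathbb S^3}.
\]
For this extension \eqref{spinor} holds exactly. Any other extension changes the
last integral by an integer multiple of $2\pi^2$.

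(c) For $V\in C_c^\infty(\R^2)$ let $M_\epsilon:=\{x_3\le\epsilon V\}\cup\{\infty\}$.
A M\"obius map taking $M_0$ to the unit ball takes $M_\epsilon$ to bodies which
converge smoothly to it. They are strictly convex for small $\epsilon$.

We multiply the Euclidean metric by a fixed factor, equal to one near the
deformation, to make it smooth at infinity. Then \eqref{hadamard} applies. The
normal velocity is $V+O(\epsilon^2)$, and $\II=-\epsilon\nabla^2V+O(\epsilon^3)$.

The Euclidean metric of the graph is
$|\dr z|^2+\epsilon^2\dr V^2=e^{2\varphi_\epsilon}|\dr\zeta|^2$. Here the global
conformal coordinate $\zeta=z+O(1/z)$ depends smoothly on $\epsilon^2$. The Gauss
curvature is $\epsilon^2\det\nabla^2V+O(\epsilon^4)$. Hence
$\varphi_\epsilon=\epsilon^2\varphi+O(\epsilon^4)$, where
\[
-\varphi_{x_1x_1}-\varphi_{x_2x_2}=\det\nabla^2V,\qquad\varphi(\infty)=0 .
\]
In the coordinate $\zeta$ we have $S_L=0$. So
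$\beta_L=-\epsilon^2(\nabla^2\varphi)^\circ+O(\epsilon^4)$ on the support of $V$.
Integration of \eqref{hadamard} gives
\begin{equation}\label{quartic}
\eta(M_\epsilon)=\frac{\epsilon^4}{24\pi^2}
\int_{\R^2}V\,\nabla^2\varphi\wedge\nabla^2V+O(\epsilon^5).
\end{equation}

It remains to find $V$ for which the integral is nonzero. Let $k=(1,1)$, $l=(0,1)$
and $V_0=\cos(k\cdot x)+\cos(l\cdot x)$. Then
$\det\nabla^2V_0=\cos(k\cdot x)\cos(l\cdot x)$, and the corresponding periodic
potential is
\[
\varphi_0=\tfrac12\cos((k-l)\cdot x)+\tfrac1{10}\cos((k+l)\cdot x).
\]
The mean value of $V_0\,\nabla^2\varphi_0\wedge\nabla^2V_0$ is
$\frac18(1-\frac15)=\frac1{10}$.

Now take $V=\chi(x/R)V_0$ with $0\ne\chi\in C_c^\infty(\R^2)$. Then
$\det\nabla^2V=\chi(x/R)^2\det\nabla^2V_0+O_{L^2}(1)$ as $R\to\infty$. The map
$\det\nabla^2V\mapsto\nabla^2\varphi$ is a bounded Fourier multiplier, continuous
at $\pm k\pm l$. So $\nabla^2\varphi=\chi(x/R)^2\nabla^2\varphi_0+o_{L^2}(R)$. The
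integral in \eqref{quartic} is therefore $\frac1{10}R^2\int\chi^4+o(R^2)$, which is
positive for large $R$.
\end{proof}

\section{Remaining challenges}\label{s:open}

We have treated smooth boundaries in dimension three. The dimension was used in
two essential ways. There are very few odd local invariants, and the boundary is a
Riemann surface. In dimension $4k+3\ge7$ the projection $\Pi$ still makes sense,
but we know no substitute for Schottky uniformisation, and hence no analogue of
\eqref{closed}.

Our results also concern the global invariant only. The behaviour near $\Sigma$ of
the kernel of $\curl\Delta_L^{-1/2}$, which would give a boundary version of the
asymmetry operator of \cite{CV}, is not addressed here.

\appendix

\section{Variation of the Chern--Simons integral}\label{s:cs}

The following computation is standard; for a version with boundary in the physics
literature see \cite{Stone}. We include it to fix signs. Put
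$\mathsf p^a:=P_{ab}e^b$. If $\iota^*e^3=0$ and $e^3(\nu)=1$, and $v_1,v_2$ is the
frame on $\Sigma$ dual to $e^1,e^2$, then
\begin{equation}\label{adapted}
\iota^*w^1=-\II(v_2,\cdot),\qquad\iota^*w^2=\II(v_1,\cdot),
\end{equation}
while $\iota^*w^3$ is the connection form of $h$.

\begin{lemma}\label{l:cs}
\begin{enumerate}
\item[(a)] For any smooth family of coframes,
\[
\frac{\dr}{\dr t}\cs(e)=\int_M\langle C,\dot g\rangle\,\dr V
+\int_\Sigma(2\,\dot e\cdot\mathsf p+\dot w\cdot w).
\]
\item[(b)] For translation-invariant coframes on $\mathbb T^2\times[-1,0]$ with
$e^3=\dr r$, the boundary integrand at $r=0$ equals
$\dot h\wedge\iota^*P+\dot\II\wedge\II$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D:=\dr+w\times$. In dimension three the curvature is
$\Omega:=\dr w+\frac12w\times w=-e\times\mathsf p$. By Stokes' theorem the
derivative of $\cs(e)$ is $2\int_M\dot w\cdot\Omega+\int_\Sigma\dot w\cdot w$.
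Differentiating $De=0$ gives $D\dot e=-\dot w\times e$. Hence
\[
\dot w\cdot\Omega=D\dot e\cdot\mathsf p
=\dr(\dot e\cdot\mathsf p)+\dot e\cdot D\mathsf p .
\]
Finally $D\mathsf p^a=*(C_{ab}e^b)$, so
$2\,\dot e\cdot D\mathsf p=\langle C,\dot g\rangle\,\dr V$.

(b) On $\Sigma$ we have $w^3=0$ and
$\dot e^a=(\frac12\dot h_{ab}+\vartheta\varepsilon_{ab})e^b$ for $a,b\in\{1,2\}$,
with a constant $\vartheta$. By \eqref{adapted}, the terms without $\vartheta$ give
the stated expression. The terms with $\vartheta$ give
$2\vartheta(\Omega^3-w^1\wedge w^2)=2\vartheta\,\dr w^3=0$.
\end{proof}

\end{document}
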